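# Parameterised Hardness of Multiple Edge Insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiple edge insertion problem asks for the least number of crossings with which $k$ new edges can be added to a planar graph $G$, where the plane embedding of $G$ may be chosen freely. Chimani and Hliněný proved it fixed-parameter tractable in $k$ when $G$ is connected and its cut vertices have bounded degree. We settle the general case: the problem is W[1]-hard, already when $G$ is connected and has a single vertex of degree greater than three. Under the Exponential Time Hypothesis it cannot be solved in time $f(k)\,|V(G)|^{o(k/\log k)}$. The proof encodes constraint satisfaction in a weighted predrawn graph, and then removes the predrawing by gadgets resembling the framing of Hamm and Hliněný. The same construction shows that the ordinary crossing number of cubic graphs is W[1]-hard when parameterised by the number of edge deletions needed to reach a planar graph.

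## 1 Introduction

Computing the crossing number of a graph is NP-hard [13], even for cubic graphs [17], but it is fixed-parameter tractable (FPT) in the number of crossings [14]. This parameter can be large for graphs that are very close to planar, since a single edge added to a planar graph may force arbitrarily many crossings.

The usual way to draw such a graph is to embed a large planar subgraph and then insert the remaining edges. This leads to *Multiple Edge Insertion* (MEI). Given a planar graph $G$ and a set $F$ of $k$ new edges, the task is to draw $G+F$ with as few crossings as possible so that no two edges of $G$ cross. Besides its role in heuristics, an optimal solution approximates the crossing number of $G+F$ when $k$ and the degrees are bounded [9].

MEI is NP-hard when $k$ is unrestricted [21]. The main algorithmic results are the following:

- One edge can be inserted optimally in linear time [15], and one new vertex with all its edges in polynomial time [6].
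- There are polynomial-time approximations with a multiplicative guarantee [10] and, for connected $G$ of maximum degree $\Delta$, with additive error $O(\Delta k\log k+k^2)$ [7].
- The problem is FPT in the number of crossings, as a special case of the framework of Colin de Verdière and Hliněný [11].
- Chimani and Hliněný [8] gave exact FPT-algorithms with parameter $k$. They cover a fixed embedding of a connected graph (the *rigid* case), biconnected graphs, and connected graphs whose cut vertices have bounded degree.

The last result leaves out cut vertices of large degree. To our knowledge, it has remained open whether MEI is FPT in $k$ on all connected planar graphs.

### Contributions

We answer this question in the negative. Call a problem with parameter $k$ and input size $N$ *hard* if it is W[1]-hard and, unless the Exponential Time Hypothesis (ETH) fails, has no algorithm with running time $f(k)N^{o(k/\log k)}$.

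**Theorem 1.1.** *MEI parameterised by $k=|F|$ is hard. This holds even if $G$ is connected with exactly one cut vertex, all other vertices have degree at most three in $G+F$, and $F$ is a matching.*

A block hanging from a cut vertex can be put into any face at that vertex. It therefore acts as a variable with a large domain, and new edges between such blocks act as constraints. The proof has two phases:

I. We realise arbitrary binary constraints in this way inside a weighted graph whose drawing is prescribed.

II. We replace the weights and the prescribed drawing by an abstract graph of small degree.

Phase II resembles the *framing* that Hamm and Hliněný [16] introduced for the partially predrawn crossing number. They replace each predrawn edge by three parallel paths and surround each predrawn vertex by a cycle, so that a logical formula can read the drawing from an abstract graph. We use many parallel edges and many concentric cycles. The frame then retains the drawing even when the frame itself may be crossed.

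This robustness also gives a result on the ordinary crossing number. The *skewness* of a graph is the least number of edges whose deletion makes it planar. For skewness one, the crossing number is NP-hard in general [4], but polynomial-time computable for maximum degree three [3]. We show that the latter does not extend to an FPT-algorithm.

**Theorem 1.2.** *Computing the crossing number of a simple cubic graph, given with $k$ edges whose deletion makes it planar, is hard with parameter $k$. So is MEI for disconnected graphs of maximum degree three.*

Thus neither connectivity nor the degree bound can be dropped from [8]. In the rigid case of [8] all vertices are predrawn, and this is essential too.

**Theorem 1.3.** *Computing the partially predrawn crossing number is hard when parameterised by the number $k$ of edges that are not predrawn. This holds even if the predrawn graph is connected, plane and of maximum degree three, and the remaining vertices have degree at most $23$.*

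Finally, the linear dependence on $\Delta$ in the guarantee of [7] is essentially optimal, even in FPT time.

**Corollary 1.4.** *Let $0<\varepsilon<1$ and let $g$ be computable. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no FPT-algorithm with parameter $k$ approximates MEI on connected graphs with additive error $g(k)\Delta^{1-\varepsilon}$.*

Several ingredients are classical. The expansion in Lemma 3.3 is the standard one for Monge arrays [2]. Weighted intervals describe circular decomposable metrics [1], and planar realisations of Monge distances were studied by Chang and Ophelders [5]. Simulating weights by parallel edges is folklore, used for instance in [4, 16]. Similar walls make graphs cubic in the work of Pelsmajer, Schaefer and Štefankovič [20].

The proofs of statements marked (∗) are in the Appendix.

## 2 Preliminaries

We follow [19] for embeddings and [12] for parameterised complexity. Let $[n]=\{1,\dots,n\}$, and let $\mathbf 1_P$ be the $0/1$ indicator of a statement $P$.

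### 2.1 Drawings

In a drawing, edges are curves that avoid all vertices except their ends. They meet in finitely many transversal crossings, with no three through one crossing. Auxiliary graphs may have parallel edges, and auxiliary drawings may have self-crossings.

By Whitney's theorem, a simple $3$-connected planar graph has only one embedding in the sphere up to homeomorphism [19]. We also use three standard redrawing steps.

**Observation 2.1 (∗).**

(a) *Self-crossings can be removed without creating crossings.*

(b) *An uncrossed edge can be contracted without creating crossings.*

(c) *In a drawing of $G+F$, the edges of $F$ can be redrawn so that any two cross at most once, without increasing the total number of crossings between $F$ and $G$.*

### 2.2 Problem definitions

The decision version of MEI takes a planar graph $G$, a set $F$ of new edges on $V(G)$, and an integer $t$. It asks for a drawing of $G+F$ with at most $t$ crossings in which $G$ is plane.

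The *partially predrawn crossing number* [16] takes a graph and a drawing of a subgraph, which in this paper is always plane. It is the least number of crossings in a drawing of the whole graph that extends the given one.

### 2.3 A hard constraint problem

An instance $I$ of *Binary CSP* has variables $[p]$, domain $[n]$, and a simple graph $J$ on $[p]$ with $q$ edges and no isolated vertices. Each edge $uv$ with $u<v$ carries a relation $R_{uv}\subseteq[n]^2$. The instance is *satisfiable* if some $x\in[n]^p$ has $(x_u,x_v)\in R_{uv}$ for all these edges.

This is Partitioned Subgraph Isomorphism in other notation, and it contains Multicoloured Clique.

**Theorem 2.2 ([12], Marx [18]).** *Binary CSP parameterised by $q$ is W[1]-hard. Assuming ETH, it cannot be solved in time $f(q)n^{o(q/\log q)}$.*

We may assume that $J$ has maximum degree three. To achieve this, replace each variable by one copy per incident constraint, and join these copies into a path of equality constraints. This at most triples $q$. We fix such an instance $I$ for the rest of the paper.

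## 3 Hardness of multiple edge insertion

### 3.1 Phase I – A weighted predrawn instance

**Definition 3.1.** A *weighted instance* consists of:

- a simple $3$-connected plane graph $B$ with positive integer edge weights $\omega$;
- a set $Z$ of *free* vertices outside $B$;
- a multiset $F$ of $k$ edges, each joining a free vertex to another free vertex or to a vertex of $B$.

Each end of an edge of $F$ at a vertex of $B$ has a specified incident face, its *port*.

An *extension* is any drawing of $B+Z+F$ in which $B$ is plane. Its *cost* is the sum of $\omega(e)$ over all crossings of an edge of $F$ with an edge $e$ of $B$.

**Lemma 3.2.** *In polynomial time one can construct a weighted instance with $k=\Theta(q)$, a vertex $o$ of $B$, and a positive integer $\theta$. The weights and $\theta$ are polynomially bounded, every free vertex has degree between $5$ and $23$, and:*

(a) *If $I$ is satisfiable, there is an extension of cost at most $\theta$ in which $B$ is drawn as given, all ports are respected, and the free vertices lie in distinct faces incident with $o$.*

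(b) *If some extension has cost at most $\theta$, then $I$ is satisfiable.*

Distances between the faces around one vertex satisfy a quadrangle inequality, so they cannot express an arbitrary relation directly. We get around this by giving every variable a reversed twin.

For $u\in[p]$ let $\bar u=p+u$, and let $s=2p$. Let $Q$ be the simple graph on $[s]$ with an edge $u\bar u$ for every $u\in[p]$, and with edges $uv$ and $\bar uv$ for every $uv\in E(J)$, $u<v$. Its degrees $d_i$ satisfy $1\le d_i\le7$.

For $x\in[n]^s$, put $\delta_u=x_u+x_{\bar u}-n-1$. Let $\varphi_{uv}$ be $0$ on $R_{uv}$ and $1$ elsewhere, and define

$$\Phi(x)=(6n+1)\sum_{u\in[p]}\delta_u^2+\sum_{uv\in E(J),\,u<v}\bigl(\varphi_{uv}(x_u,x_v)+2\delta_ux_v\bigr).$$

**Lemma 3.3.** *The function $\Phi$ takes nonnegative integer values, and it has a zero if and only if $I$ is satisfiable. Moreover, one can compute polynomially bounded integers $g_i(a)$ and $c_{ij}(a,b)\ge0$ such that*

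$$\Phi(x)=\sum_{i\in[s]} g_i(x_i)+\sum_{ij\in E(Q),\,i<j}\ \sum_{a,b\in[n-1]}c_{ij}(a,b)\,\mathbf 1_{x_i>a}\mathbf 1_{x_j>b}.\tag{1}$$

*Proof.* Since $J$ has maximum degree three, the terms containing $\delta_u$ sum to at least $(6n+1)\delta_u^2-6n|\delta_u|\ge|\delta_u|$. Hence

$$\Phi(x)\ge\sum_u|\delta_u|+\sum_{uv}\varphi_{uv}(x_u,x_v),$$

and a zero of $\Phi$ satisfies $I$. Conversely, a satisfying assignment gives a zero when we set $x_{\bar u}=n+1-x_u$.

Expanding $\Phi$ gives terms in one variable and one term for each edge of $Q$. The latter are

$$2(6n+1)x_ux_{\bar u},\qquad \varphi_{uv}(x_u,x_v)+2x_ux_v,\qquad 2x_{\bar u}x_v.$$

For any function $f$ on $[n]^2$, telescoping gives

$$f(y,z)=f(y,1)+f(1,z)-f(1,1)+\sum_{a,b\in[n-1]}c(a,b)\mathbf 1_{y>a}\mathbf 1_{z>b},$$

where $c(a,b)=f(a+1,b+1)-f(a+1,b)-f(a,b+1)+f(a,b)$. This coefficient equals $1$ for $f(y,z)=yz$, and it is at least $-2$ for a $0/1$-valued function. It is therefore nonnegative for all three kinds of terms. ∎

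Next we express $\Phi$ by cuts. Order the *positions* $(i,a)\in[s]\times[n]$ lexicographically. An *interval* is a set of consecutive positions. For an interval $A$, let $\operatorname{sep}_A(x)$ count the edges $ij\in E(Q)$ for which exactly one of $(i,x_i)$ and $(j,x_j)$ lies in $A$.

For $i<j$ and $a,b\in[n-1]$, call the interval from $(i,a+1)$ to $(j,b)$ *long*.

**Lemma 3.4.** *One can compute a family $\mathcal A$ consisting of all singletons and some long intervals, positive integer weights $\mu(A)$, and an integer $C\ge0$, all polynomially bounded, such that*

$$\sum_{A\in\mathcal A}\mu(A)\operatorname{sep}_A(x)=840\,\Phi(x)+C\qquad\text{for all }x\in[n]^s.$$

*Proof.* Let $ij\in E(Q)$ with $i<j$, and let $A$ be the long interval from $(i,a+1)$ to $(j,b)$. The edge $ij$ contributes

$$1-\mathbf 1_{x_i>a}-\mathbf 1_{x_j>b}+2\cdot\mathbf 1_{x_i>a}\mathbf 1_{x_j>b}$$

to $\operatorname{sep}_A(x)$. The contribution of any other edge depends on at most one variable, because for $l\notin\{i,j\}$ the membership of $(l,x_l)$ in $A$ does not depend on $x_l$.

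Give $A$ the weight $420\,c_{ij}(a,b)$, omitting it if this is zero. By (1), the long intervals together contribute

$$840\,\Phi(x)-420\sum_i h_i(x_i)$$

for some polynomially bounded integer functions $h_i$.

Choose an integer $\kappa\ge0$ with $h_i(a)+\kappa>0$ for all $i$ and $a$. The singleton $\{(i,a)\}$ has $\operatorname{sep}=d_i\mathbf 1_{x_i=a}$. Give it the weight $420(h_i(a)+\kappa)/d_i$, which is an integer since $d_i\le7$. The claim follows with $C=420s\kappa$. ∎

**The graph $B$.** We place vertices at the points $1,\dots,L$ of the horizontal axis and join consecutive ones by edges. This path is the *baseline*.

An *arch* with *feet* $a<b$ and height $h$ is the polygonal line through $(a,0),(a,h),(b,h),(b,0)$. Its vertical segments are its *legs*. The arch is *regular* if $h=b-a+a/(L+1)$. Two regular arches with four distinct feet cross once if their feet interleave, and are disjoint otherwise.

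Between its first and last vertex, the baseline consists of *sections* $1,\dots,s$, in this order. Section $i$ consists of *gaps* $0,\dots,n$, in this order. We draw three kinds of arches, all with distinct feet:

- Every gap has a regular arch, its *guard*.
- Every section has an arch of height $1/2$, its *lid*.
- Every $A\in\mathcal A$ has a regular *cost arch*. If $A$ runs from $(i,a+1)$ to $(j,b)$, the left foot lies in gap $a$ of section $i$ and the right foot in gap $b$ of section $j$. In particular, the singleton $\{(i,a)\}$ has its feet in gaps $a-1$ and $a$.

Section $i$ also contains two *anchors* $\ell_i$ and $r_i$. The vertices of its gaps are as follows, with the feet of cost arches in any order.

| Gap | Vertices from left to right |
|---|---|
| $0$ | left guard foot, left lid foot, $\ell_i$, cost feet, right guard foot |
| $1,\dots,n-1$ | left guard foot, cost feet, right guard foot |
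| $n$ | left guard foot, cost feet, $r_i$, right lid foot, right guard foot |

The baseline edge between gaps $a-1$ and $a$ of section $i$ is the *slot* $(i,a)$. It lies between the feet of the cost arch of $A$ exactly when $(i,a)\in A$. No slot lies between the feet of a guard.

Join the first and last baseline vertices by a *closing edge* drawn above all arches. Add a vertex $o$ below the baseline, and join it to every baseline vertex by a straight *spoke*. Finally, turn every crossing of two arches into a vertex. This is the plane graph $B$.

**Lemma 3.5 (∗).** *The graph $B$ is simple and $3$-connected.*

**Free vertices and weights.** Let $Z=\{z_1,\dots,z_s\}$. The multiset $F$ contains a *link* $z_iz_j$ for each $ij\in E(Q)$. For each $i$, it also contains $d_i+1$ copies of each of the *anchor edges* $z_i\ell_i$ and $z_ir_i$, whose ports are the faces just above the anchors. Thus $z_i$ has degree $3d_i+2$, and

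$$k=5|E(Q)|+2s=9p+10q=\Theta(q).$$

An arch and the two spokes at its feet form a cycle of $B$. These cycles are pairwise edge-disjoint. All edges of such a cycle receive the same weight, called the weight of the arch. We choose the weights in this order:

1. The cost arch of $A$ has weight $k\mu(A)$.
2. Every guard has weight $\alpha=kC+2k+1$.
3. Let $\Lambda_i$ be the total weight of the legs standing between $\ell_i$ and $r_i$, and let $\Lambda=\sum_i(d_i+1)\Lambda_i$. Every lid has weight $\beta=\Lambda+\alpha$.

All remaining edges have weight $1$. Put

$$\theta=2\beta|E(Q)|+\Lambda+kC+2k.$$

The size of $B$ and all these numbers are polynomially bounded.

*Proof of Lemma 3.2.* **(a)** Let $\Phi(x)=0$. Place $z_i$ in the triangular face below the slot $(i,x_i)$. This face is incident with $o$. Every edge at $z_i$ leaves it through the slot, which costs at most $2k$ in total.

Continue each link $z_iz_j$ along the regular arch whose feet are the midpoints of the two slots. It crosses the lids of sections $i$ and $j$ once each, no other lid, and no guard. It crosses the cost arch of $A$ exactly when $A$ contains just one of $(i,x_i)$ and $(j,x_j)$. By Lemma 3.4, these crossings cost $2\beta|E(Q)|+kC$ in total.

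Continue the anchor edges horizontally beneath the lid, and let them enter the anchors from above. One edge to $\ell_i$ and one edge to $r_i$ together cross every leg between the anchors once. So the anchor edges cost $\Lambda$.

After a small perturbation into general position, this is the required extension.

**(b)** Consider an extension of cost at most $\theta$. By Lemma 3.5 and Whitney's theorem, we may view it on the sphere and assume that $B$ is drawn as constructed.

The *inside* of an arch cycle is the side containing the part of the baseline between its feet. Let $\Omega_i$ be the inside of the lid cycle of section $i$. These open discs are pairwise disjoint, and $\ell_i,r_i\in\Omega_i$.

*Crossings with lid cycles.* Let $W=\{i:z_i\notin\Omega_i\}$. A link $z_iz_j$ with $i,j\notin W$ crosses two lid cycles, and at most $\sum_{i\in W}d_i$ links are not of this form. For $i\in W$, each of the $2(d_i+1)$ anchor edges at $z_i$ crosses a lid cycle. Hence the lid cycles are crossed at least $2|E(Q)|+2|W|$ times.

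If $W=\emptyset$ but some anchor edge at $z_i$ leaves $\Omega_i$, they are crossed at least $2|E(Q)|+2$ times. Since $2\beta|E(Q)|+2\beta>\theta$, we conclude that $W=\emptyset$ and that all anchor edges at $z_i$ stay in $\Omega_i$. Crossings with lid cycles cost at least $2\beta|E(Q)|$.

*Crossings of anchor edges.* The guard cycles and cost cycles meet $\Omega_i$ only in *bars*. A bar consists of a spoke and the part of its leg below the lid. Each bar separates $\ell_i$ from $r_i$ within $\Omega_i$.

The anchor edges at $z_i$ form $d_i+1$ curves from $\ell_i$ to $r_i$ inside $\Omega_i$. Their crossings with bars therefore cost at least $(d_i+1)\Lambda_i$, and at least $\Lambda$ in total.

It follows that the crossings of links with guard cycles and cost cycles cost at most

$$\theta-2\beta|E(Q)|-\Lambda=kC+2k<\alpha.\tag{2}$$

*Positions of the free vertices.* The bars divide $\Omega_i$ into cells, each containing a piece of the baseline. A cell is inside a guard cycle or cost cycle exactly when its piece lies between the feet of that arch. Each piece either is a slot or lies between the feet of a guard of section $i$.

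Suppose the cell of $z_i$ is of the second kind, and take any link $z_iz_j$. The vertex $z_j\in\Omega_j$ is outside this guard cycle. So the link crosses the cycle at cost $\alpha$, contradicting (2).

Thus the cell of each $z_i$ contains a slot $(i,x_i)$, which defines $x\in[n]^s$. By the Jordan curve theorem, the links cross the cost cycle of $A$ at least $\operatorname{sep}_A(x)$ times. Lemma 3.4 and (2) give

$$k\bigl(840\,\Phi(x)+C\bigr)\le kC+2k.$$

Hence $\Phi(x)=0$, and $I$ is satisfiable by Lemma 3.3. ∎

### 3.2 Phase II – Thick framing

We now remove the weights and the large degrees. Take the instance of Lemma 3.2. Fix an integer $w\ge\theta+k^2$, and let $m=2w(\theta+1)$.

**Definition 3.6.** For $U\subseteq V(B)\cup Z$, the *thick framing* $Y(U)$ is constructed in two steps.

1. Replace each edge $e$ of $B$ by $w\,\omega(e)$ parallel edges, its *strands*, drawn side by side. Together with $Z$ and $F$, they form a multigraph $X$. At each vertex of $B$, order the edges cyclically as in this drawing, inserting the edges of $F$ at their ports. At free vertices, use any cyclic order.

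2. Replace each $u\in U$, with incident edges $e_1,\dots,e_D$ in cyclic order, by a *wall*. The wall has $m$ disjoint cycles, its *rings*. Ring $j<m$ is $a_{j,1}b_{j,1}\cdots a_{j,D}b_{j,D}$, and ring $m$ is $a_{m,1}\cdots a_{m,D}$. For all $j<m$ and $t\in[D]$, add the edge $b_{j,t}a_{j+1,t}$. Let $e_t$ end at $a_{1,t}$.

The part of $Y(U)-F$ that replaces $B$ is the *frame*.

Always $D\ge3$. A wall is $2$-connected, it has a plane drawing with ring $1$ outermost, and all its vertices have degree three in $Y(U)$. The frame inherits a plane drawing from $B$, in which each face of $B$ has a corresponding face. Hence $Y(U)-F$ is planar.

If $U\supseteq V(B)\setminus\{o\}$, then $Y(U)$ is simple. The size of $Y(U)$ is polynomial in $w$ and the size of $I$.

**Lemma 3.7.** *For every $U\subseteq V(B)\cup Z$:*

(a) *If $I$ is satisfiable, then $Y(U)$ has a drawing with at most $w\theta+\binom k2$ crossings in which $Y(U)-F$ is plane and the frame has its inherited drawing.*

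(b) *If $Y(U)$ has any drawing with fewer than $w(\theta+1)$ crossings, then $I$ is satisfiable.*

*Proof.* **(a)** Take the extension from Lemma 3.2(a). Draw each free vertex, or its wall, in the corresponding face of the frame. Route each edge of $F$ through the same sequence of faces as before, and extend it within its first and last face to its new ends. This is possible because the ports are respected.

A crossing with an edge $e$ of $B$ becomes $w\,\omega(e)$ crossings with strands. So $F$ crosses $Y(U)-F$ at most $w\theta$ times. By Observation 2.1(c), we can make the edges of $F$ cross one another at most $\binom k2$ times.

**(b)** Every crossing lies on at most two rings, so fewer than $m$ rings are crossed. Each wall thus has an uncrossed ring, say ring $j$. Of this wall, keep only ring $j$ and the disjoint paths

$$a_{1,t}\,b_{1,t}\,a_{2,t}\,b_{2,t}\cdots a_{j,t}\qquad(t\in[D]).$$

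Delete one edge of the ring and contract the others, using Observation 2.1(b). Regard the $t$-th path as a part of $e_t$. Doing this in every wall gives a drawing of $X$ with fewer than $w(\theta+1)$ crossings.

For each edge of $B$, choose one strand uniformly and independently at random, and delete the other strands. Define a random variable $\Xi$ as a sum over the surviving crossings:

- a crossing of an edge of $F$ with the chosen strand of $e$ counts $\omega(e)$;
- a crossing of two different chosen strands counts $w$;
- all other crossings count $0$.

In the drawing of $X$, a crossing of an edge of $F$ with a strand of $e$ contributes $\omega(e)/(w\,\omega(e))=1/w$ to the expectation of $\Xi$. A crossing of strands of two different edges contributes at most $w/w^2=1/w$. No other crossing contributes.

Hence some choice has $\Xi<\theta+1\le w$. For this choice, no two different chosen strands cross. After removing self-crossings, we obtain an extension of cost at most $\theta$. By Lemma 3.2(b), $I$ is satisfiable. ∎

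Since $w>\binom k2$, the threshold

$$t^*=w\theta+\binom k2$$

separates the two cases of Lemma 3.7.

*Proof of Theorem 1.1.* Let $w=\theta+k^2$ and $U=(V(B)\setminus\{o\})\cup Z$. In the wall of each free vertex, subdivide one edge of ring $1$ twice, and join both new vertices to $o$ by edges, called *hinges*. Let $G$ be the resulting graph without $F$.

The frame is $2$-connected, because $B$ and all walls are $2$-connected and every edge of $B$ has at least two strands. The wall of each free vertex forms, with its hinges, another block at $o$. Thus $G$ is simple, planar and connected, and $o$ is its only cut vertex. All other vertices have degree three in $G+F$. The set $F$ is a matching, since its edges end at distinct wall vertices.

Suppose $I$ is satisfiable. In the proof of Lemma 3.7(a), each wall of a free vertex is placed in its own face incident with $o$. Draw its two hinges in that face before routing $F$. The hinges end at adjacent vertices of ring $1$, so they cut off only a triangle containing no end of $F$. The edges of $F$ can then be routed as before. This solves MEI with at most $t^*$ crossings.

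Conversely, $G+F$ contains a subdivision of $Y(U)$. By Lemma 3.7(b), any drawing of $G+F$ with at most $t^*$ crossings implies that $I$ is satisfiable.

The reduction takes polynomial time and has $k=\Theta(q)$. Both lower bounds now follow from Theorem 2.2. ∎

## 4 Bounded degree, predrawn graphs and approximation

Lemma 3.7(b) applies to all drawings, while Lemma 3.7(a) produces a very restricted one. The remaining results follow by varying $U$ and $w$.

*Proof of Theorem 1.2.* Take $w=\theta+k^2$ and $U=V(B)\cup Z$. The graph $Y(U)$ is simple and cubic, and deleting the $k$ edges of $F$ makes it planar. By Lemma 3.7, the following are equivalent:

- $I$ is satisfiable;
- the crossing number of $Y(U)$ is at most $t^*$;
- the edges of $F$ can be inserted into $Y(U)-F$ with at most $t^*$ crossings.

Apply Theorem 2.2. ∎

*Proof of Theorem 1.3.* Take $w=\theta+k^2$ and $U=V(B)$, and prescribe the inherited drawing of the frame. The frame is connected and has maximum degree three. Only the $k$ edges of $F$ and the free vertices, each of degree at most $23$, are not predrawn. By Lemma 3.7, the partially predrawn crossing number is at most $t^*$ exactly when $I$ is satisfiable. Apply Theorem 2.2. ∎

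*Proof of Corollary 1.4.* Use the construction for Theorem 1.1 with a larger $w$. Its maximum degree is the degree of $o$. This is at most $wP$, where $P$ is the total weight of the spokes plus $2s$, and $P$ does not depend on $w$. Choose

$$w=\theta+2k^2+\left\lceil(4g(k)P)^{1/\varepsilon}\right\rceil.$$

Then $g(k)\Delta^{1-\varepsilon}\le g(k)Pw^{1-\varepsilon}\le w/4$.

The optimum is at most $t^*$ if $I$ is satisfiable, and at least $w(\theta+1)$ otherwise. These values differ by more than $w/2$, so the approximation would decide $I$. For fixed $\varepsilon$, the construction takes FPT time. ∎

## 5 Conclusion

One cut vertex of large degree suffices to make multiple edge insertion W[1]-hard. Small degrees, in turn, do not make the crossing number fixed-parameter tractable in the skewness.

Our lower bound on the exponent is nearly attained in the setting of Theorem 1.3. There one can try all faces for the missing vertices and route the missing edges along shortest dual paths. By Observation 2.1(c), this finds the optimum up to an additive $\binom k2$ in time $N^{O(k)}$. The gap in Lemma 3.7 exceeds $\binom k2$, so for this approximation the exponent is optimal up to a factor $\log k$ under ETH.

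Our reduction needs $k$ to grow. It does not decide whether the crossing number is polynomial-time computable for every fixed skewness and fixed maximum degree. Since Theorem 1.2 makes an FPT-algorithm unlikely, an XP-algorithm for cubic graphs is the natural next target.

## Appendix

### A Additions to Section 2

*Proof of Observation 2.1.* For (a), delete the closed loop between the two passages through a self-crossing, and repeat.

For (b), slide one end of the edge along it to the other end. Extend the edges incident with the moving end in parallel, inside a thin neighbourhood of the edge.

For (c), first remove self-crossings. If two edges of $F$ cross twice, exchange their subarcs between two of these crossings. Separate the curves at the two resulting touching points, and again remove self-crossings. The total number of crossings decreases, and the number of crossings between $F$ and $G$ does not increase. Repeat until no such pair remains. ∎

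### B Additions to Section 3

*Proof of Lemma 3.5.* Two parallel edges would lie on two of the curves forming $B$ that share two vertices consecutive on both. Two regular arches meet at most once, and different lids are disjoint. The ends of the closing edge are not consecutive on the baseline. Two cases remain.

The first is an arch together with the baseline. Every guard and every cost arch has a foot beneath a lid, and every lid is crossed. So every arch has a vertex between its feet.

The second is a lid together with a regular arch having both feet beneath it. This arch is either a guard of one of the gaps $1,\dots,n-1$, or the cost arch of a singleton. Between the feet of such a guard there is a cost foot, because all singletons belong to $\mathcal A$. Between the feet of a singleton arch there are guard feet. In either case, another leg crosses the lid between the two common vertices. Hence $B$ is simple.

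The baseline, the closing edge and the spokes form a wheel, which is $3$-connected. Every other vertex $y$ is a crossing of two arches. It has three paths to distinct baseline vertices that share only $y$:

- If both arches are regular, they meet only at $y$, and we take three of their four halves.
- If one arch is a lid, we take the two halves of the lid and the part of the other arch's leg below $y$.

After deleting any two vertices, the rest of the wheel is connected, and each remaining crossing vertex still has a path to it. Thus $B$ is $3$-connected. ∎
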